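\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cory}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{eg}{Example}
\newtheorem*{rmk}{Remark}

\newcommand\bbf{\mathbb{F}}
\newcommand\bbz{\mathbb{Z}}
\newcommand\HA{\mathcal{A}}
\newcommand\HB{\mathcal{B}}
\newcommand\la{\lambda}
\newcommand\La{\Lambda}

\title{Irreducible Specht modules in type $B$ via restriction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of Fayers's two theorems on irreducible Specht modules for the Iwahori--Hecke algebra of type $B$: the classification when $q$ is not a root of unity, and the reduction to type $A$ when $q=-1$. The proofs work over any field and use neither canonical bases nor decomposition numbers.
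\end{abstract}

\section{Introduction}

Let $\bbf$ be a field, and take $q,Q\in\bbf$ with $q\neq0,1$. The Iwahori--Hecke algebras $\HA_n$ of type $A_{n-1}$ and $\HB_n$ of type $B_n$ with these parameters have Specht modules, labelled by partitions and bipartitions respectively. These are the simple modules when the algebra is semisimple, and in general one would like to know which of them stay irreducible. In type $A$ the answer is known for $q\neq-1$ (see \cite{F1} and its references), and there are partial results for $q=-1$ \cite{FL}. In type $B$, Fayers \cite{F} gave the answer when $q$ is not a root of unity, and reduced the case $q=-1$ to type $A$. We reprove both results, as Theorems \ref{maininf} and \ref{main2}.

Fayers obtains the first result by finding the entire decomposition matrix. For this he uses Ariki's theorem \cite{A} and the canonical basis computed by Leclerc and Miyachi \cite{LM}, and then shows that the matrix does not depend on the characteristic. Over $\mathbb C$, an equivalent criterion for affine Hecke algebras had been derived from the dual canonical basis by Leclerc, Nazarov and Thibon \cite[Theorem 1]{LNT}. Its combinatorial form goes back to Leclerc and Zelevinsky \cite{LZ}, and there are Yangian versions due to Molev \cite{Mo} and to Brundan and Kleshchev \cite[Theorem 8.25]{BK}. Fayers deduces the second result from the first by specialisation, followed by inductions on rows and columns which depend on the sign of $Q$ and leave an exceptional family.

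Our proof for $q$ not a root of unity is a single induction using the $i$-restriction functors. Reducibility comes from comparing two Specht modules with the same $i$-restriction, and irreducibility from the fact that two restriction functors commute. For $q=-1$ we look at two alignments of an abacus: the first forces one component to be a staircase, and the second finishes the proof. Both signs of $Q$ are treated together, and there are no exceptional cases.

We keep several ideas from \cite{F}: signatures, the removal of all nodes of one residue, specialisation, and the conjugation of a single component when $q=-1$. Testing irreducibility by maximal restriction is also an established technique for $p$-adic groups; see for example \cite{LaMi}. No result of \cite{F} is assumed.

Section \ref{back} states the general theorems we quote and draws three consequences. Sections \ref{infsec} and \ref{e2sec} contain the two proofs.

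\section{Background and basic results}\label{back}

\subsection{Iwahori--Hecke algebras and Specht modules}

The algebra $\HB_n$ has generators $T_0,\dots,T_{n-1}$, which satisfy the braid relations of type $B_n$ together with
\[
(T_0-Q)(T_0+1)=0,\qquad (T_j-q)(T_j+1)=0\quad(j\geqslant1).
\]
Omitting $T_0$ gives $\HA_n$. Write $e$ for the multiplicative order of $q$, and put $I=\bbz/e\bbz$, or $I=\bbz$ if $e=\infty$.

We use the Specht modules $S^\nu$ and $S^\La$ of \cite{DJM}, where $\nu$ is a partition and $\La=(\la,\mu)$ a bipartition of $n$. They can be defined over any commutative ring, are free over that ring, and are compatible with base change. Since they are the cell modules of a cellular basis, every simple module is absolutely simple, and the classes $[S^\La]$ span the Grothendieck group $K_n$ of finite-dimensional $\HB_n$-modules.

When $-Q$ is not a power of $q$, the Morita equivalence of Dipper and James \cite[Theorem 4.17]{DJ} takes $S^{(\la,\mu)}$ to $S^\la\otimes S^\mu$. This is irreducible exactly when both factors are, which is always the case if $e=\infty$. So from now on $Q=-q^r$ with $r\in\bbz$.

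\subsection{Bipartitions and beta-sets}\label{beta}

We write $\la'$ for the conjugate of $\la$. The \emph{residue} in $I$ of the node in row $a$ and column $b$ is $r+b-a$ in the first component of a bipartition, and $b-a$ in the second. An \emph{$i$-node} is a node of residue $i$. Let $\La^-_i$ be the result of deleting every removable $i$-node from $\La$. We call $\La$ \emph{$i$-restrictable} if it has a removable $i$-node but no addable $i$-node, and \emph{restrictable} if this holds for some $i$.

For $t\in\bbz$, the \emph{beta-set} of $\la$ is $B^t(\la)=\{\la_a+t-a\mid a\geqslant1\}$. Its elements are \emph{beads}, and the other integers are \emph{gaps}. The bead $\la_a+t-a$ has $a-1$ beads to its right and $\la_a$ gaps to its left. The first gap is $t-\la'_1$, and it has $\la_1'$ beads to its right. Removing a node $(a,b)$ moves a bead from $t+b-a$ to the gap at $t+b-a-1$.

Given $(\la,\mu)$ and $t$, label each integer
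\[
\begin{array}{cl@{\qquad}cl}
\bullet&\text{if it lies in both $B^t(\la)$ and $B^0(\mu)$,}&+&\text{if it lies in $B^t(\la)$ only,}\\
\circ&\text{if it lies in neither,}&-&\text{if it lies in $B^0(\mu)$ only.}
\end{array}
\]
The labels $\pm$, read from left to right, form the \emph{$t$-signature} of $(\la,\mu)$. The number of $+$ signs minus the number of $-$ signs is $t$.

\begin{rmk}
The Specht modules in \cite{F} are labelled differently, by $(\la,\mu)\mapsto(\mu',\la')$. This map reverses signatures and replaces each residue $i$ with $r-i$, so it does not affect the statements of the main results.
\end{rmk}

\subsection{Induction and restriction}

The element $L_n=-q^{1-n}T_{n-1}\cdots T_1T_0T_1\cdots T_{n-1}$ commutes with $\HB_{n-1}$, and its eigenvalues are powers of $q$. For a $\HB_n$-module $M$ and $i\in I$, let $e_iM$ be the generalised $q^i$-eigenspace of $L_n$, regarded as a $\HB_{n-1}$-module. The restriction of $M$ is $\bigoplus_ie_iM$, so for $n>0$ no non-zero module is killed by every $e_i$. The functor $e_i$ and its adjoint $f_i$ are exact, and so act on Grothendieck groups.

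We quote two theorems. Both hold for all Ariki--Koike algebras, including $\HA_n$.

\begin{thm}[The Branching Rule \cite{A,M1,M2}]\label{branch}
The class $e_i[S^\La]$ is the sum of the $[S^\Gamma]$ over all $\Gamma$ obtained from $\La$ by removing an $i$-node. The class $f_i[S^\La]$ is the sum over all $\Gamma$ obtained by adding an $i$-node.
\end{thm}

\begin{thm}\label{simple}
Let $D$ be a simple $\HB_n$-module and $i\in I$.
\begin{enumerate}
\item \textup{\cite[Lemma 3.5, Corollary 3.6]{GV}} If $k$ is maximal with $e_i^kD\neq0$, then $e_i^k[D]=k!\,[E]$ for a simple module $E$. The module $D$ is determined by $i$, $k$ and $E$.
\item \textup{\cite[Proposition 5.20, \S7.2]{CR}} If $k$ is maximal with $f_i^kD\neq0$, then $f_i^k[D]$ is $k!$ times the class of a simple module.
\end{enumerate}
\end{thm}

The next three statements are standard consequences, which we prove for completeness.

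\begin{cory}\label{strip}
If $S^\La$ is irreducible, then so is $S^{\La^-_i}$. The converse holds if $\La$ is $i$-restrictable.
\end{cory}

\begin{proof}
Suppose $\La$ has $k$ removable $i$-nodes. Adjacent nodes have different residues, so adding or removing an $i$-node does not change which other $i$-nodes are addable or removable. Hence $e_i^k[S^\La]=k!\,[S^{\La^-_i}]$ and $e_i^{k+1}[S^\La]=0$. If $\La$ has no addable $i$-node, then also $f_i^k[S^{\La^-_i}]=k!\,[S^\La]$ and $f_i^{k+1}[S^{\La^-_i}]=0$. Now apply Theorem \ref{simple}.
\end{proof}

\begin{cory}\label{detect}
If $n>0$ and $x\in K_n$ is killed by every $e_i$, then $x=0$.
\end{cory}

\begin{proof}
If $x\neq0$, choose $i$ and $k\geqslant1$, with $k$ maximal, such that $e_i^k$ does not kill every simple module occurring in $x$. By Theorem \ref{simple}(1), those not killed are sent to $k!$ times distinct simple classes. So $e_i^kx\neq0$.
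\end{proof}

\begin{cory}\label{empty}
Each of $S^{(\nu,\varnothing)}$ and $S^{(\varnothing,\nu)}$ is irreducible if and only if $S^\nu$ is.
\end{cory}

\begin{proof}
Make each $S^\nu$ into a $\HB_n$-module by letting $T_0$ act as $Q$; this does not change its submodules. By the Branching Rule in type $A$, these modules obey the same recursion under the $e_i$ as the modules $S^{(\nu,\varnothing)}$. So they have the same classes, by Corollary \ref{detect} and induction on $n$. For $S^{(\varnothing,\nu)}$, let $T_0$ act as $-1$.
\end{proof}

\section{The case $e=\infty$}\label{infsec}

\subsection{$\pm$-sequences}

Call a finite sequence of signs \emph{good} if it equals ${+}^a{-}^b{+}^c$ or ${-}^a{+}^b{-}^c$ with $a,b,c\geqslant0$ and $a+c\leqslant b$. A \emph{run} is a maximal block of equal signs. Thus a sequence is good when it has at most two runs, or has three runs with the middle one at least as long as the other two together.

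\begin{lemma}\label{good}
A sequence $s$ is good if and only if
\begin{enumerate}
\item[\textup{(a)}] no three consecutive terms of $s$ are ${+}{-}{+}$ or ${-}{+}{-}$, and
\item[\textup{(b)}] deleting any two adjacent opposite signs from $s$ leaves a good sequence.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $s$ be good. If it has three runs then $b\geqslant a+c\geqslant2$, which gives (a). A deletion reduces both $b$ and $a+c$ by $1$, which gives (b).

Now let $s$ satisfy (a) but not be good. Every run other than the first and last has length at least $2$. If there are four or more runs, delete the pair where the second and third meet; the number of runs is unchanged. Otherwise there are three runs, of lengths $a,b,c$ with $a+c>b\geqslant2$, and by symmetry we may assume $a\geqslant2$. Deleting the pair where the first two meet leaves three runs of lengths $a-1,b-1,c$. In both cases (b) fails.
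\end{proof}

\subsection{The classification}

\begin{thm}\label{maininf}
Suppose $e=\infty$ and $Q=-q^r$. Then $S^\La$ is irreducible if and only if the $r$-signature of $\La$ is good.
\end{thm}

\begin{proof}
Label the integers as in \S\ref{beta} with $t=r$, and let $s$ be the signature. There is a removable $i$-node exactly when the labels at $i-1$ and $i$ are of one of the following two kinds.
\begin{itemize}
\item They are $\circ\,\pm$, $\pm\,\bullet$ or $\circ\,\bullet$. Then $\La$ is $i$-restrictable. Passing to $\La^-_i$ interchanges the two labels, and leaves $s$ unchanged.
\item They are ${+}{-}$ or ${-}{+}$, in which case we call $i$ a \emph{switch}. Then $\La$ has one removable and one addable $i$-node. Passing to $\La^-_i$ replaces the two labels with $\bullet\,\circ$, and so deletes them from $s$.
\end{itemize}

We use induction on $n$. If $n=0$, then $S^\La$ is one-dimensional and $s$ has at most one run. If $\La$ is restrictable, then Corollary \ref{strip} and induction give the result. So assume $n>0$ and that the first kind never occurs. The labels are then
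\[
\cdots\bullet\bullet\bullet\ s\ \circ\circ\circ\cdots,
\]
so the switches correspond to the pairs of adjacent opposite signs in $s$. We have $e_i[S^\La]=[S^{\La^-_i}]$ if $i$ is a switch, and $e_i[S^\La]=0$ otherwise.

\smallskip
\emph{Suppose $S^\La$ is irreducible.} Condition (b) of Lemma \ref{good} holds by Corollary \ref{strip} and induction. If (a) fails, then there are consecutive switches $i$ and $i+1$. Let $\Gamma$ be the bipartition of $n$ obtained by interchanging the labels at $i-1$ and $i$. Then $i$ is a switch for $\Gamma$ and $\Gamma^-_i=\La^-_i$, so
\[
e_i[S^\Gamma]=[S^{\La^-_i}]=e_i[S^\La],\qquad e_i^2[S^\Gamma]=0=e_i^2[S^\La].
\]
Since $S^{\La^-_i}$ is simple, $S^\Gamma$ has a composition factor $D$ with $e_i[D]=[S^{\La^-_i}]$, and Theorem \ref{simple}(1) gives $D\cong S^\La$. But $\Gamma$ has equal labels at $i$ and $i+1$, so $e_{i+1}$ kills $S^\Gamma$ and hence $D$. This contradicts $e_{i+1}S^\La\neq0$. So $s$ is good.

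\smallskip
\emph{Suppose $s$ is good}, and fix a composition series of $S^\La$. For each switch $i$, the module $S^{\La^-_i}$ is simple by Lemma \ref{good} and induction. So exactly one factor $D_i$ of the series is not killed by $e_i$. Every factor is $D_i$ for some switch $i$, and there are at most two switches. It remains to show that if there are two, say $i<j$, then $D_i$ and $D_j$ are the same factor.

By (a) we have $j-i\geqslant2$, so the pairs of positions $\{i-1,i\}$ and $\{j-1,j\}$ are disjoint. The Branching Rule therefore shows that $e_je_i[S^\La]\neq0$. It also shows that $e_ie_j$ and $e_je_i$ agree on all Specht classes, and hence on $K_n$. So
\[
e_ie_j[D_i]=e_je_i[D_i]=e_je_i[S^\La]\neq0.
\]
Thus $e_j$ does not kill $D_i$, as required.
\end{proof}

\section{The case $e=2$}\label{e2sec}

\subsection{The main result}

In this section $q=-1$ and $Q=-(-1)^r$, so residues lie in $\bbz/2\bbz$.

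\begin{thm}\label{main2}
If $\la$ and $\mu$ are both non-empty and $(\la,\mu)$ is not restrictable, then $S^{(\la,\mu)}$ is reducible.
\end{thm}

This gives the reduction to type $A$.

\begin{cory}
The module $S^\La$ is irreducible if and only if there are $i\in\bbz/2\bbz$ and bipartitions $\La=\La_0,\dots,\La_m$, with $m\geqslant0$, such that
\begin{itemize}
\item for $j<m$, the bipartition $\La_j$ is $(i+j)$-restrictable and $\La_{j+1}=(\La_j)^-_{i+j}$;
\item $\La_m$ is $(\nu,\varnothing)$ or $(\varnothing,\nu)$, where $S^\nu$ is irreducible.
\end{itemize}
\end{cory}

\begin{proof}
Sufficiency follows from Corollaries \ref{strip} and \ref{empty}. For necessity, apply Theorem \ref{main2} and Corollary \ref{strip} repeatedly until one component is empty, and then apply Corollary \ref{empty}. The residues alternate because $\La^-_i$ has no removable $i$-node.
\end{proof}

\subsection{Conjugation and specialisation}

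\begin{propn}\label{special}
Suppose $S^{(\la,\mu)}$ is irreducible and $t\equiv r\pmod2$. Then the $t$-signatures of $(\la,\mu)$, $(\la',\mu)$, $(\la,\mu')$ and $(\la',\mu')$ are all good.
\end{propn}

\begin{proof}
Since $b-a\equiv a-b\pmod 2$, conjugating a component preserves residues. By the Branching Rule, Corollary \ref{detect} and induction on $n$, the four Specht modules therefore have the same class in $K_n$. So all are irreducible, and it is enough to consider $(\la,\mu)$.

Let $R$ be the localisation of $\bbf[z]$ at $(z+1)$, and let $S_R$ be the Specht module for $(\la,\mu)$ over $R$, with $z$ and $-z^t$ in place of $q$ and $Q$. If the $t$-signature is not good, then by Theorem \ref{maininf} the module $\bbf(z)\otimes_RS_R$ has a proper non-zero submodule $U$. The submodule $U\cap S_R$ is an $R$-direct summand of $S_R$ of rank $\dim U$. Reducing it modulo $z+1$ gives a proper non-zero submodule of $S^{(\la,\mu)}$, a contradiction.
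\end{proof}

\subsection{Proof of Theorem \ref{main2}}

Suppose $S^{(\la,\mu)}$ is irreducible and both components are non-empty. We show that $(\la,\mu)$ is restrictable, using only the conclusion of Proposition \ref{special}. Both that conclusion and restrictability are unaffected by conjugating either component. They are also unaffected by interchanging the components, which adds $r$ to every residue and turns the $t$-signature into the $(-t)$-signature with $+$ and $-$ exchanged. So we may assume that $\ell=\la'_1$ is the largest of $\la_1,\la_1',\mu_1,\mu_1'$.

\medskip
\noindent\emph{Step 1: $\mu=(k,k-1,\dots,1)$ for some $k\geqslant1$.}
Take $1\leqslant c\leqslant\mu_1'$, and put $t=\ell+\mu_c-c>0$. The bead $y=\mu_c-c$ of $B^0(\mu)$ is then the first gap of $B^t(\la)$, so the $t$-signature begins ${+}^{\mu_c}{-}$. To the right of $y$, the set $B^t(\la)$ has $\ell$ beads while $B^0(\mu)$ has $c-1<\ell$, so another $+$ occurs later. A good sequence of this shape has no more $+$ signs than $-$ signs. Since $t>0$, the $t$-signature is not good.

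Hence $\ell+\mu_c-c\not\equiv r\pmod2$ for each $c\leqslant\mu_1'$. So consecutive non-zero parts of $\mu$ have opposite parity, and in particular are distinct. The same argument applies to $\mu'$, which means that each of $1,\dots,\mu_1$ is a part of $\mu$. This proves the claim.

\medskip
\noindent\emph{Step 2: $(\la,\mu)$ is $(k-1)$-restrictable.}
The removable nodes of $\mu$ have residue $k-1$, and its addable nodes have residue $k$. So we need only show that $\la$ has no addable node $(a,b)$ of residue $k-1$. Suppose it has one. As $\la\neq\varnothing$, this node is not $(1,1)$, and after conjugating $\la$ if necessary we may assume $a>1$.

Put $t=k-1+a-b$, so that $t\equiv r\pmod2$. The set $B^t(\la)$ has a bead at $\la_a+t-a=k-2$, a gap at $k-1$, and $a-1>0$ beads further right. The set $B^0(\mu)$ has a gap at $k-2$ and its last bead at $k-1$. So the $t$-signature has three consecutive terms ${+}{-}{+}$, and by Lemma \ref{good} it is not good. This contradiction completes the proof.\qed

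\begin{rmk}
The two steps extend calculations in \cite[\S4.2]{F}, which treat $c=1$ and $\mu=(1)$ respectively. Conjugation of a single component is used there only at the end, to deal with the bipartitions $((2m),(1^{2n}))$ and $((1^{2n}),(2m))$. Using it from the start yields Step 1, which replaces the inductions on rows and columns. It also excludes these bipartitions at once, since neither component is a staircase.
\end{rmk}

\end{document}
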